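# Local Uniqueness in the Dynamic Kyle Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear equilibria of Kyle's (1985) sequential auction model of insider trading. The linear equilibrium was recently shown to be unique when there is a single auction. With several auctions, it has been known to be unique only among linear equilibria. We show that it is locally unique, for any number of auctions and any auction dates: no other equilibrium, pure or mixed, has price changes uniformly close to the linear ones. No continuity, monotonicity, or Markov property is assumed. We also prove two global results. The linear equilibrium is the only equilibrium with Gaussian order flow, and every other equilibrium has a strictly smaller weighted sum of expected price impacts. Whether there are non-Gaussian equilibria far from the linear one remains open.

**Keywords.** Insider trading, Kyle model, local uniqueness, undetectable deviations, price impact.

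**JEL Codes.** C73, D82, G14

## 1 Introduction

This paper asks whether the standard model of dynamic insider trading makes a determinate prediction. In Kyle (1985), an insider who knows the value of an asset trades in a sequence of auctions. Market makers see the sum of her order and a noise order, and they set the price equal to the expected value of the asset. Kyle constructed an equilibrium in linear strategies and showed that it is the only one of its kind. He left open whether nonlinear equilibria exist.

Monteiro and Tourky (2026) recently proved that there are none when there is one auction. Their theorem cannot simply be applied auction by auction. It requires a Gaussian prior, and a nonlinear first order generally leaves the market makers with a non-Gaussian belief. The insider's continuation profit is then an unknown function of that belief, and this function enters her first-auction incentives. To our knowledge, existing results do not even exclude a continuum of equilibria passing through the linear one.

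Our main result (Theorem 1) settles the local question. For any number of auctions and any dates, there is an $\varepsilon>0$ such that Kyle's equilibrium is the only one in which each price change lies within $\varepsilon(1+|y|)$ of the linear price change, where $y$ is the current order flow. The pricing rules in this neighborhood may be discontinuous, non-monotone, and dependent on the whole history. The insider may mix.

Two familiar methods do not apply. Best-response iteration is not a local contraction when there are three or more equally spaced auctions (Çetin and Larsen, 2023). The implicit function theorem is also unavailable, since best responses to rules in our neighborhood can jump. We instead prove by backward induction that the insider's profit has a first-order expansion in the market makers' belief. The derivative has a sign property: adding weight to the belief in the direction $u^k$ lowers the coefficient on $u^k$ in her profit. This property passes from each auction to the preceding one, and it implies that no small change in her strategy can sustain itself.

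We then give two results that do not require closeness. Theorem 2 shows that an equilibrium with Gaussian order flow must be Kyle's. The hypothesis concerns only the distribution of the order flows, and does not restrict how they depend on the value. The proof uses deviations that leave this distribution unchanged. Theorem 3 shows that Kyle's equilibrium is strictly the least liquid one, as measured by a weighted sum of expected price impacts.

We do not prove global uniqueness. What we show is that any other equilibrium must lie outside a fixed neighborhood of the linear one, have non-Gaussian order flow, and be more liquid.

**Related Literature.** The one-auction problem was studied by Boulatov, Kyle, and Livdan (2012) and McLennan, Monteiro, and Tourky (2017), and resolved by Monteiro and Tourky (2026). The last paper is the closest to ours. One of its steps is a sharp upper bound on noise traders' losses. Theorem 3 extends that bound and its equality case to many auctions, by a similar completion of squares. The proof of Theorem 1 is different from theirs.

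Çetin and Larsen (2023) study best-response iteration in the dynamic model. Their calculations concern the finitely many coefficients of a linear strategy, whereas we must handle all measurable perturbations. Boulatov and Bernhardt (2015) prove a robustness property of the one-auction equilibrium. Rochet and Vila (1994) obtain uniqueness when the insider sees the noise order before trading, and Back (1992) obtains uniqueness in continuous time within a class of smooth pricing rules.

The proof of Theorem 2 rests on a known principle: an equilibrium strategy is optimal among the strategies with the same observable marginal, so the marginal can determine the joint distribution of private information and actions. Luo and Wolitzky (2024) use this principle in reputation games. The underlying link between incentives and optimal transport goes back to Rochet (1987).

**Organization.** Section 2 illustrates the argument. Section 3 presents the model. Section 4 proves local uniqueness. Section 5 treats Gaussian order flow, and Section 6 bounds price impact. Section 7 concludes. Omitted proofs are in the Appendix.

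## 2 Motivating Examples

The calculations in this section are only illustrative. They are justified in Section 4.

### 2.1 One Auction

Let the value $v$ and the noise order be standard normal. In the linear equilibrium, the insider orders $v$, and the price is half the order flow $y$.

Suppose the market makers expect her order to change by a small multiple of $v^{k-1}$. To first order, the price changes by that multiple of a polynomial with leading term $(k-2)2^{-k}y^{k-1}$. Her best response then changes by that multiple of a polynomial with leading term
$$-k(k-2)2^{-k}\,v^{k-1}.$$
A self-sustaining change would require the multiplier $-k(k-2)2^{-k}$ to equal $1$. It equals $1/2$ for $k=1$, and it is nonpositive for $k\ge2$.

### 2.2 Two or More Auctions

With a second auction, a change in the first order also changes the belief with which the second auction opens. To leading order, the insider earns less at values to which that belief gives more weight. We will see that this adds a nonpositive term to each multiplier.

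For two equally spaced auctions and $k=2$, the two terms are about $-0.53$ and $-0.45$. Their sum is the eigenvalue $-0.98$ reported by Çetin and Larsen (2023). With three auctions, those authors find an eigenvalue of about $-2.16$. Thus the multipliers need not be small. What matters for local uniqueness is that they stay below $+1$.

## 3 Model

### 3.1 The Trading Game

There are $N$ auctions. The asset value is $v\sim\mathcal N(0,\Sigma_0)$, with $\Sigma_0>0$. The noise order at auction $n$ is centered normal with standard deviation $\kappa_n>0$. These numbers are determined by the auction dates, and we allow them to be arbitrary.

We measure orders at auction $n$ in units of $\kappa_n$. The noise orders $z_1,\dots,z_N$ are then independent standard normal variables, independent of $v$. Their density is denoted $\varphi$.

At auction $n$, the insider submits $x_n$, and the market makers observe $y_n=x_n+z_n$. Write $y^n=(y_1,\dots,y_n)$. A *strategy* consists of Borel kernels giving the distribution of $x_n$ conditional on $(v,y^{n-1})$. It is *admissible* if $\mathbb E[x_n^2]<\infty$ for all $n$. A *pricing rule* consists of Borel functions $P_n(y^n)$, with $P_0=0$. The insider's profit is
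$$\sum_{n=1}^N\kappa_nx_n(v-P_n).$$

As in Çetin and Larsen (2023), the insider knows past order flows. Kyle has her observe past prices, which is equivalent when prices reveal order flows. Letting her also condition on her own past orders adds nothing, since a strategy as defined above can reproduce the distribution of $(v,y^n,x_n)$ for every $n$.

**Definition 1.** An *equilibrium* is an admissible strategy and a pricing rule such that

1. $P_n=\mathbb E[v\mid y^n]$ almost surely for every $n$, and
2. no admissible strategy under which each $x_n(v-P_n)$ is integrable yields a higher expected profit.

Under every strategy, $(v,y^n)$ has a strictly positive density. Thus an almost sure identity for the pricing rule remains valid after any deviation. We identify equilibria that agree almost everywhere.

### 3.2 The Linear Equilibrium

We use the following result, restated in our units.

**Theorem 0** (Kyle, 1985, Theorem 2). *Given $\Sigma_0$ and $\alpha_N=0$, the system*
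$$\lambda_n=\beta_n\Sigma_n,\qquad \Sigma_n=(1-\beta_n\lambda_n)\Sigma_{n-1},\qquad \beta_n=\frac{\kappa_n-2\alpha_n\lambda_n}{S_n},\qquad \alpha_{n-1}=\frac{\kappa_n^2}{2S_n}\tag{1}$$
*has exactly one solution with $S_n:=2\lambda_n(\kappa_n-\alpha_n\lambda_n)>0$ for all $n$. The orders $x_n=\beta_n(v-P_{n-1})$ and the prices $P_n=P_{n-1}+\lambda_ny_n$ form an equilibrium.*

We call this the *linear equilibrium*. Note that $\alpha_n\ge0$, and hence $\lambda_n>0$. Put $a_n=\beta_n\lambda_n$ and $s_n=1-a_n$. Rearranging (1) gives
$$0<a_n\le\tfrac12,\qquad S_n=\frac{\kappa_n\lambda_n}{s_n},\qquad \alpha_{n-1}=\frac{\kappa_ns_n}{2\lambda_n},\qquad \alpha_n=\frac{\kappa_n(1-2a_n)}{2s_n\lambda_n}.\tag{2}$$

In the linear equilibrium, the gap $u=v-P_{n-1}$ is $\mathcal N(0,\Sigma_{n-1})$ conditional on $y^{n-1}$. Denote its density by $\gamma_n$. The insider's expected profit from auction $n$ onward is
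$$W_n^*(u)=\alpha_{n-1}u^2+\sum_{j\ge n}\alpha_j\lambda_j^2,\qquad W^*_{N+1}=0 .$$

## 4 The Local Uniqueness Theorem

We first describe the insider's problem when prices are nearly linear. We then state a proposition about the last $N-n+1$ auctions, deduce the main theorem from it, and prove the proposition by backward induction. When $n$ is fixed, we drop it from $\kappa,\lambda,\beta,a,s,S$.

### 4.1 Nearly Linear Pricing Rules

A pricing rule for auctions $n,\dots,N$ consists of Borel functions $P_j(y_n,\dots,y_j)$ for $j\ge n$, with $P_{n-1}=0$.

**Definition 2.** Such a rule is *$\varepsilon$-linear* if, at every history and for every $j\ge n$,
$$|P_j-P_{j-1}-\lambda_jy_j|\le\varepsilon(1+|y_j|).$$

Fix such a rule, and let $u$ be the value of the asset. Write $x$ and $y$ for the order and the order flow at auction $n$, and put
$$\xi=x-\beta u,\qquad m=\lambda y,\qquad r=u-m,\qquad p(y)=P_n(y)-m .$$
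Define the insider's value functions by backward induction. Write her value before auction $n$ as $W_n^*(u)+w(u)$, and her value after order flow $y$ as $W^*_{n+1}(r)+w_y(r)$. Completing the square, her objective at auction $n$ is
$$W_n^*(u)-\frac S2\xi^2+H(u,x),\qquad H(u,x)=\int\big[-\kappa x\,p(y)+w_y(u-\lambda y)\big]\varphi(y-x)\,dy.\tag{3}$$
Let $\bar\xi(u)$ be the largest value of $|\xi|$ among the maximizers of (3).

**Lemma 1.** *There are $\varepsilon_0\in(0,1)$ and $C<\infty$ such that, for every $\varepsilon$-linear rule with $\varepsilon\le\varepsilon_0$, the value functions are finite and Borel, maximizers exist and have a Borel selection, and*
$$|w(u)|\le C\varepsilon(1+u^2),\qquad |w_y(r)|\le C\varepsilon(1+r^2+y^2),\qquad \bar\xi(u)\le C\sqrt\varepsilon\,(1+|u|).$$
*In an equilibrium with such a rule, the insider almost surely chooses a maximizer at every auction.*

### 4.2 Continuation Markets

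After a nonlinear order, the belief need not be Gaussian. We therefore allow a general prior.

**Definition 3.** For $\varepsilon\le\varepsilon_0$, an *$(n,\varepsilon)$-market* consists of a probability density $(1+F)\gamma_n$ for $u$, an $\varepsilon$-linear rule for auctions $n,\dots,N$, and a strategy, such that

1. $P_j=\mathbb E[u\mid y_n,\dots,y_j]$ almost surely for every $j\ge n$, and
2. at every value and history, the strategy is concentrated on maximizers.

For $\theta>0$, let $\|f\|_\theta=\sup_u|f(u)|e^{-\theta u^2}$. Let $\mathcal B_\theta$ be the space of Borel functions with finite norm. Let $\mathcal C_\theta$ be the closed subspace of continuous functions with $f(u)e^{-\theta u^2}\to0$ as $|u|\to\infty$.

We write $f_i\rightharpoonup f$ in $\mathcal B_\theta$ if $(f_i)$ is bounded in norm and $\int f_i\psi\to\int f\psi$ whenever $\int|\psi|e^{\theta u^2}<\infty$. For a bounded sequence, it suffices to check this for continuous $\psi$ with compact support. By the Banach–Alaoglu theorem, every bounded sequence has a subsequence that converges in this sense. We also use the following elementary fact.

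> (F) If $c<1$, a sequence that is bounded in $\|\cdot\|_{c\theta}$ and converges locally uniformly also converges in $\|\cdot\|_\theta$.

**Proposition 1.** *For each $n$, there are $c\in(0,1)$ and $\bar\theta>0$ such that the following holds for every $\theta\in(0,\bar\theta)$. There are $\bar\varepsilon\in(0,\varepsilon_0]$, $C<\infty$, and a bounded linear map $D$ from $\mathcal B_\theta$ to the continuous functions in $\mathcal B_{c\theta}$, such that:*

1. *In every $(n,\varepsilon)$-market with $\varepsilon\le\bar\varepsilon$, we have $\|w\|_{c\theta}+\|\bar\xi\|_{c\theta}\le C\|F\|_\theta$.*
2. *Along any sequence of $(n,\varepsilon_i)$-markets with $\varepsilon_i\to0$, if $F_i/t_i\rightharpoonup f$ in $\mathcal B_\theta$ for some positive $t_i\to0$, then $w_i/t_i\to Df$ locally uniformly.*
3. *If $f_i\rightharpoonup f$ in $\mathcal B_\theta$, then $Df_i\to Df$ locally uniformly.*
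4. *$D1=0$. For each $k\ge1$, there is $d_k\ge0$ such that $D(u^k)+d_ku^k$ is a polynomial of degree less than $k$.*

The main theorem uses only part (1). The other parts are needed to carry the induction. Part (4) is the sign property described in the Introduction.

### 4.3 Local Uniqueness

**Theorem 1.** *For any $N$, $\Sigma_0$, and $\kappa_1,\dots,\kappa_N$, there is $\varepsilon>0$ such that the linear equilibrium is the only equilibrium with an $\varepsilon$-linear pricing rule.*

*Proof.* For each $n$, fix some $\theta$ allowed by Proposition 1, and take $\varepsilon$ below all the resulting thresholds $\bar\varepsilon$. Consider an equilibrium with an $\varepsilon$-linear rule. By Lemma 1, after changing the strategy on a null set, it is a $(1,\varepsilon)$-market with $F=0$.

By Proposition 1(1), $\bar\xi=0$, so $x_1=\beta_1v$. Hence, for almost every $y_1$, we have $P_1=\lambda_1y_1$, and $v-P_1$ has conditional density $\gamma_2$. For almost every $y_1$, the remaining auctions therefore form a $(2,\varepsilon)$-market with $F=0$. Repeating the argument gives the result. ∎

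### 4.4 Proof of Proposition 1

The idea is as follows. If part (1) failed, the insider's departure from linear trading could be much larger than the prior's departure from normality. Rescaling would then produce a nonzero solution of the linearized equilibrium conditions. We show that the linearized best-response operator is compact and is triangular on polynomials, with all diagonal entries below $1$. So no such solution exists.

Assume the proposition holds for $n+1$, and mark the corresponding objects with primes. If $n=N$, then $w_y=0$, and the argument applies with $D'=0$ and $c'=1/2$. Since $a+c's<1$, we can fix $\rho>1$ such that
$$c:=\rho^3(a+c's)<1 .$$
Given $\theta$, we apply the induction hypothesis with $\theta'=\rho\theta/s$.

*Step 1: Bounding Beliefs and Profits.* In an $(n,\varepsilon)$-market, define $G_y$ by
$$1+G_y(r)=(1+F(u))\,\mathbb E\big[e^{\xi(y-\beta u)-\xi^2/2}\,\big|\,u\big],\qquad u=\lambda y+r,\tag{4}$$
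where the expectation is over the insider's randomization, with $y$ held fixed. The joint density of $(u,y)$ is $(1+G_y(r))\gamma_n(u)\varphi(y-\beta u)$. The product $\gamma_n(u)\varphi(y-\beta u)$ equals $\gamma_{n+1}(r)$ times a function of $y$. So the posterior density of $r$ is $(1+F_y)\gamma_{n+1}$, where
$$F_y=\frac{G_y-\int G_y\gamma_{n+1}}{1+\int G_y\gamma_{n+1}},\qquad\text{and}\qquad p(y)=\int rF_y(r)\gamma_{n+1}(r)\,dr\quad\text{for a.e. }y.\tag{5}$$

Subtract $\lambda y$ from the value and from all later prices. For almost every $y$ with $\varepsilon+|p(y)|\le\varepsilon_0$, the remaining auctions then form an $(n+1,\varepsilon+|p(y)|)$-market. Its prior is $(1+F_y)\gamma_{n+1}$, and its value function is $W^*_{n+1}+w_y$. Applying the induction hypothesis to these markets gives the following bounds.

**Lemma 2.** *There is $\bar\theta>0$ such that, for each $\theta<\bar\theta$, the induction hypothesis applies to $\theta'$, we have $\theta'<1/(4\Sigma_n)$, and there are $\varepsilon_1>0$ and $C<\infty$ with the following property. In every $(n,\varepsilon)$-market with $\varepsilon\le\varepsilon_1$, for every positive $t\ge\|F\|_\theta+\|\bar\xi\|_\theta$, almost every $y$, and every $r$,*
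$$\|G_y\|_{\theta'}\le Ct\,e^{\rho\theta m^2/a},\tag{6}$$
$$|p(y)|+|w_y(r)|\le Ct\,(1+y^2)\exp\Big(\rho\theta\Big[\frac{m^2}a+\frac{c'r^2}s\Big]\Big),\tag{7}$$
$$\|w\|_{c\theta}+\|\bar\xi\|_{c\theta}\le Ct.\tag{8}$$

The improvement from $\theta$ to $c\theta$ in (8) is the source of compactness. Fix $\theta<\bar\theta$ from now on.

*Step 2: Linearizing.* Let $f,\zeta\in\mathcal B_\theta$ represent first-order changes in the prior and in the order. Define
$$g_y(r)=f(u)+\zeta(u)(y-\beta u),\qquad \hat p(y)=\int rg_y(r)\gamma_{n+1}(r)\,dr,\qquad \hat w_y=D'g_y,$$
where again $u=\lambda y+r$. Define $h(u,x)$ by the formula for $H$ in (3), with $(\hat p,\hat w_y)$ in place of $(p,w_y)$. The first-order changes in the insider's profit and best response are
$$A(f,\zeta)(u)=h(u,\beta u),\qquad B(f,\zeta)(u)=S^{-1}\partial_xh(u,\beta u).$$

**Lemma 3.** *$A$ and $B$ are bounded linear maps from $\mathcal B_\theta\times\mathcal B_\theta$ to the continuous functions in $\mathcal B_{c\theta}$. If $f_i\rightharpoonup f$ and $\zeta_i\rightharpoonup\zeta$, then $A(f_i,\zeta_i)\to A(f,\zeta)$ and $B(f_i,\zeta_i)\to B(f,\zeta)$ in $\|\cdot\|_\theta$.*

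In particular, $K\zeta:=B(0,\zeta)$ defines a compact operator on $\mathcal C_\theta$.

*Step 3: Solving the Linearized Conditions.* The next lemma is the key step.

**Lemma 4.** *$I-K$ has a bounded inverse on $\mathcal C_\theta$. Moreover, if*
$$\zeta_f:=(I-K)^{-1}B(f,0),\qquad Df:=A(f,\zeta_f),$$
*then $D$ satisfies Proposition 1(4).*

*Proof.* Fix $k\ge1$. Let $f$ and $\zeta$ be polynomials of degrees at most $k$ and $k-1$, with top terms $f_0u^k$ and $k\lambda\tau u^{k-1}$. Put $\ell_j=ks-j$.

We have $u=m+r$ and $y-\beta u=(sm-ar)/\lambda$. So $g_y(r)$ is a polynomial in $(m,r)$ of degree at most $k$, whose part of degree $k$ is
$$\sum_{j=0}^k\binom kj(f_0+\tau\ell_j)\,m^{k-j}r^j .$$
It follows that $\hat p$ has degree at most $k-1$, with top term $\Sigma_nk(f_0+\tau\ell_1)m^{k-1}$.

Averaging a polynomial over $y\sim\mathcal N(x,1)$ replaces $y$ by $x$ in its top-degree part. By the induction hypothesis and $\lambda=\beta\Sigma_n$, the function $h$ is therefore a polynomial of degree at most $k$, whose part of degree $k$ is
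$$-\frac{\kappa k}\beta(f_0+\tau\ell_1)\,m^k-\sum_{j=1}^kd_j'\binom kj(f_0+\tau\ell_j)\,m^{k-j}r^j,$$
where now $m=\lambda x$ and $r=u-\lambda x$. At $x=\beta u$ we have $m=au$ and $r=su$, and
$$\partial_x\big(m^{k-j}r^j\big)=\frac{\lambda\ell_j}{as}\,a^{k-j}s^ju^{k-1}\qquad(0\le j\le k).$$

Put
$$R=kasS>0,\qquad q=\frac{\kappa ka^k}{\beta}=Ra^{k-2}>0,\qquad q_j=d_j'\binom kja^{k-j}s^j\ge0 ,$$
where the second expression for $q$ uses (2). With sums over $1\le j\le k$, let
$$M_0=q+\sum q_j,\qquad M_1=q\ell_1+\sum q_j\ell_j,$$
$$\tilde M_1=q\ell_0+\sum q_j\ell_j,\qquad M_2=q\ell_0\ell_1+\sum q_j\ell_j^2 .$$
Then $A(f,\zeta)$ and $B(f,\zeta)$ are polynomials of degrees at most $k$ and $k-1$, with respective top terms
$$-(M_0f_0+M_1\tau)\,u^k\qquad\text{and}\qquad-\frac{k\lambda}R(\tilde M_1f_0+M_2\tau)\,u^{k-1}.\tag{9}$$

Taking $f=0$ shows that $I-K$ is triangular on polynomials, with diagonal entry $(R+M_2)/R$ at $u^{k-1}$. We have
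$$\frac{R+M_2}R\ge1+a^{k-2}\,ks\,(ks-1).$$
The right side equals $a>0$ if $k=1$. It is at least $1$ if $k\ge2$, because $s\ge1/2$. So, for every $k$, $I-K$ is a bijection on the polynomials of degree less than $k$.

Polynomials are dense in $\mathcal C_\theta$. To see this, let $\nu$ be a finite signed measure that annihilates every $u^je^{-\theta u^2}$. The Fourier transform of $e^{-\theta u^2}\nu$ is entire, and all its derivatives vanish at $0$. So $\nu=0$, and density follows from the Hahn–Banach theorem.

Since $K$ is compact, $I-K$ has closed range. This range contains the polynomials, so $I-K$ is onto. By the Fredholm alternative, it has a bounded inverse.

It remains to check Proposition 1(4). If $f=1$ and $\zeta=0$, then $\hat p=0$ and $\hat w_y=D'1=0$. Hence $\zeta_1=0$ and $D1=0$. If $f=u^k$, then $\zeta_f$ is a polynomial of degree less than $k$ satisfying $\zeta_f=B(f,\zeta_f)$. By (9), its top coefficient is given by $\tau=-\tilde M_1/(R+M_2)$, and $d_k=M_0+M_1\tau$. Therefore
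$$
\begin{aligned}
(R+M_2)\,d_k&=RM_0+M_0M_2-M_1\tilde M_1\\
&=RM_0+\sum_{i<j}q_iq_j(\ell_i-\ell_j)^2+q\sum_jq_j(\ell_j-\ell_0)(\ell_j-\ell_1).
\end{aligned}
$$
Since $(\ell_j-\ell_0)(\ell_j-\ell_1)=j(j-1)\ge0$, we conclude that $d_k>0$. ∎

By Lemmas 3 and 4, $D$ is a bounded linear map into the continuous functions in $\mathcal B_{c\theta}$, and it satisfies Proposition 1(3).

*Step 4: Passing to the Limit.* The linearized conditions describe all limits of actual markets, including those where the insider mixes or jumps.

**Lemma 5.** *Consider $(n,\varepsilon_i)$-markets with $\varepsilon_i\to0$, and positive numbers $t_i\to0$. If $F_i/t_i\rightharpoonup f$ in $\mathcal B_\theta$ and $\|\bar\xi_i\|_\theta=O(t_i)$, then $\bar\xi_i/t_i\to|\zeta_f|$ and $w_i/t_i\to Df$ locally uniformly.*

*Step 5: Completing the Induction.* We claim that there are $\bar\varepsilon\in(0,\varepsilon_1]$ and $C<\infty$ such that
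$$\|\bar\xi\|_\theta\le C\|F\|_\theta\tag{10}$$
in every $(n,\varepsilon)$-market with $\varepsilon\le\bar\varepsilon$.

Otherwise, there are markets with $\varepsilon_i\to0$ and $t_i:=\|\bar\xi_i\|_\theta>i\|F_i\|_\theta$. By Lemma 1, $t_i\to0$. Lemma 5 applies with $f=0$, so $\bar\xi_i/t_i\to0$ locally uniformly. By (8), this sequence is bounded in $\|\cdot\|_{c\theta}$. Fact (F) then gives $\|\bar\xi_i/t_i\|_\theta\to0$, although this norm equals $1$. This proves (10).

Part (1) of the proposition follows from (8) and (10). Part (2) follows from (10) and Lemma 5. ∎

## 5 Gaussian Order Flow

We now drop the requirement that prices be nearly linear. This section and the next use the following variant of Kyle's uniqueness result, which allows mixing and predictable orders. Write $\mu_n(y^{n-1})=\mathbb E[y_n\mid y^{n-1}]$.

**Lemma 6.** *Suppose an equilibrium satisfies $P_n-P_{n-1}=\tilde\lambda_n(y_n-\mu_n)$ for all $n$, for some constants $\tilde\lambda_n$. Then it is the linear equilibrium.*

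**Theorem 2.** *The linear equilibrium is the only equilibrium in which $(y_1,\dots,y_N)$ is Gaussian.*

Many nonlinear strategies generate Gaussian order flow, so the theorem does not follow from Bayes' rule alone. The logic is that all strategies generating the same distribution of order flow have the same expected cost, whatever the pricing rule. Among them, the insider must maximize the covariance between the value and her position. We show that this forces the value and the order flows to be jointly Gaussian.

*Proof.* Consider an equilibrium with Gaussian order flow. Each $\mu_n$ is affine, and $e_n:=y_n-\mu_n$ is centered Gaussian and independent of $y^{n-1}$. Since $z_n$ is independent of $(x_n,y^{n-1})$, dividing characteristic functions shows that
$$x_n-\mu_n\sim\mathcal N(0,b_n)\quad\text{conditional on }y^{n-1},\tag{11}$$
where $b_n=\operatorname{Var}(e_n)-1\ge0$.

We have $b_N>0$. Otherwise $e_N=z_N$, so $P_N=P_{N-1}$, and the insider would gain by adding $v-P_{N-1}$ to her last order.

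Hold the functions $\mu_n$ fixed, and call a strategy *undetectable* if it satisfies (11) for all $n$. Every undetectable strategy gives $(y^n,x_n)$ its equilibrium distribution. So it is admissible, its profit terms are integrable, and it leaves $\mathbb E[x_nP_n]$ unchanged. Moreover, $\mathbb E[vx_n]=\mathbb E[vy_n]$, and $y_n-e_n$ is affine in $e_1,\dots,e_{n-1}$. The expected profit from an undetectable strategy therefore has the form
$$\text{constant}+\sum_{n<N}c_n\,\mathbb E[ve_n]+\kappa_N\,\mathbb E[ve_N],\tag{12}$$
with coefficients that do not depend on the strategy.

Let $g_n$ be the equilibrium value of $\mathbb E[ve_n]$, and put
$$\tilde v_n=v-\sum_{j\le n}\frac{g_je_j}{1+b_j},\qquad T_n=\Sigma_0-\sum_{j\le n}\frac{g_j^2}{1+b_j}.$$
In equilibrium, $T_n=\mathbb E[\tilde v_n^2]$, which is positive because $(v,y^n)$ has a density. Also, $g_n=\mathbb E[\tilde v_{n-1}(x_n-\mu_n)]$. By the Cauchy–Schwarz inequality,
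$$|g_n|\le\sqrt{b_nT_{n-1}}.\tag{13}$$

Consider the deviation
$$x_n=\mu_n+\frac{g_n}{T_{n-1}}\tilde v_{n-1}+\omega_n\quad(n<N),\qquad x_N=\mu_N+\sqrt{\frac{b_N}{T_{N-1}}}\;\tilde v_{N-1},$$
where the $\omega_n\sim\mathcal N(0,\,b_n-g_n^2/T_{n-1})$ are drawn independently. Under this deviation, all variables are jointly Gaussian. By induction on $n$, the residual $\tilde v_{n-1}$ is $\mathcal N(0,T_{n-1})$ and independent of $y^{n-1}$, condition (11) holds, and $\mathbb E[ve_n]=g_n$ for $n<N$. At the last auction, $\mathbb E[ve_N]=\sqrt{b_NT_{N-1}}$.

The deviation is undetectable and cannot be profitable. By (12) and (13), $g_N=\sqrt{b_NT_{N-1}}$. By the equality case of Cauchy–Schwarz, the equilibrium itself satisfies
$$x_N-\mu_N=\sqrt{b_N/T_{N-1}}\;\tilde v_{N-1}.$$
Since $b_N>0$, (11) implies that $\tilde v_{N-1}$ is Gaussian and independent of $y^{N-1}$. The vector $(v,y^N)$ is an affine function of $(y^{N-1},\tilde v_{N-1},z_N)$, so it is Gaussian. Hence $P_n-P_{n-1}=g_ne_n/(1+b_n)$, and Lemma 6 applies. ∎

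## 6 An Upper Bound on Price Impact

Define the *expected price impact* at auction $n$ as $\Lambda_n=\mathbb E[z_nP_n]$. The noise traders' expected loss at that auction is $\kappa_n\Lambda_n$. In the linear equilibrium, $\Lambda_n=\lambda_n$.

**Theorem 3.** *For any strategy, if $P_n=\mathbb E[v\mid y^n]$ for all $n$, then*
$$\sum_{n=1}^N\frac{\kappa_n}{s_n}\Lambda_n\le\sum_{n=1}^N\frac{\kappa_n}{s_n}\lambda_n .$$
*The inequality is strict in every equilibrium other than the linear one.*

The weight $1/s_n$ is the variance of $y_n$ in the linear equilibrium. For $N=1$, the inequality is the covariance bound of Monteiro and Tourky (2026).

*Proof.* Put $\hat\Sigma_n=\mathbb E[(v-P_n)^2]$ and
$$Q_n=P_n-P_{n-1}-a_n(v-P_{n-1})-\lambda_nz_n .$$
Since prices are conditional expectations,
$$\mathbb E[(P_n-P_{n-1})^2]=\mathbb E[(P_n-P_{n-1})(v-P_{n-1})]=\hat\Sigma_{n-1}-\hat\Sigma_n .$$
As $z_n$ is independent of $(v,P_{n-1})$, expanding the square gives
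$$\mathbb E[Q_n^2]=s_n^2\hat\Sigma_{n-1}-(1-2a_n)\hat\Sigma_n+\lambda_n^2-2\lambda_n\Lambda_n .$$
Multiply by $\kappa_n/(2s_n\lambda_n)$. By (2), the first two terms become $\alpha_{n-1}\hat\Sigma_{n-1}-\alpha_n\hat\Sigma_n$, and these sum to $\alpha_0\Sigma_0$. In the linear equilibrium, $Q_n=0$ and $\Lambda_n=\lambda_n$. Summing over $n$ and subtracting the same identity for the linear equilibrium, we obtain
$$\sum_n\frac{\kappa_n}{s_n}(\lambda_n-\Lambda_n)=\sum_n\frac{\kappa_n}{2s_n\lambda_n}\mathbb E[Q_n^2]\ge0 .$$

Suppose an equilibrium attains the bound. Then each $Q_n=0$, so
$$P_n-P_{n-1}-\lambda_ny_n=a_n(v-P_{n-1})-\lambda_nx_n .$$
The left side is a function of $y^n$. Conditional on $(v,y^{n-1},x_n)$, the right side is constant, while $y_n$ has a strictly positive density. So, for almost every $y^{n-1}$, the left side is almost everywhere constant in $y_n$. Since prices are a martingale, this constant is $-\lambda_n\mu_n$. Lemma 6 now applies. ∎

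## 7 Discussion

We have shown that Kyle's linear equilibrium is locally unique for every finite schedule of auctions. It is also the only equilibrium with Gaussian order flow, and the only one that attains the bound on weighted price impact.

Several questions remain. First, the radius $\varepsilon$ in Theorem 1 comes from a compactness argument, and we do not know how it depends on $N$. Second, Definition 2 requires closeness at every history. Theorem 1 thus does not exclude an equilibrium that is nearly linear on average but far from linear after rare order flows. Finally, Theorem 3 reduces global uniqueness to a single inequality: it would suffice to show that every equilibrium satisfies $\sum_n\kappa_n\Lambda_n/s_n\ge\sum_n\kappa_n\lambda_n/s_n$. Monteiro and Tourky prove this inequality for one auction. We have not been able to prove it for more.

## A Appendix: Omitted Proofs

The constant $C$ may change from line to line. It never depends on the particular market, or on $\varepsilon$ or $t$.

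### A.1 Proof of Lemma 1

We use backward induction. After order flow $y$ at auction $n$, the later price changes define an $\varepsilon$-linear rule for auctions $n+1,\dots,N$. Let $\tilde W_y$ be its value function, with $\tilde W_y=0$ if $n=N$. Then
$$w_y(r)=\tilde W_y(r-p(y))-W^*_{n+1}(r).$$
The induction hypothesis and $|p(y)|\le\varepsilon(1+|y|)$ give the bound on $w_y$.

It follows that $H$ is smooth in $x$, and that $|H(u,x)|\le C\varepsilon(1+u^2+\xi^2)$. For small $\varepsilon$, the objective (3) therefore has a nonempty compact set of maximizers. Comparing a maximizer with $\xi=0$ gives
$$\tfrac S2\xi^2\le2C\varepsilon(1+u^2+\xi^2),$$
which yields the bound on $\bar\xi$. Every maximizer $x$ satisfies
$$S\xi=\partial_xH(u,x),\qquad H(u,\beta u)\le w(u)\le H(u,x).\tag{14}$$
This yields the bound on $w$.

The objective is continuous in $x$ and jointly Borel in the value and the history. So its supremum, which can be taken over rational $x$, is Borel. The measurable maximum theorem gives a Borel selection of maximizers.

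Finally, prices grow at most linearly, and value functions at most quadratically. By telescoping, the expected profit from any admissible strategy equals the expected initial value minus the sum, over auctions, of the expected shortfalls of the objective from its maximum. A selection of maximizers grows at most linearly, so it is admissible and has no shortfall. An equilibrium strategy must therefore have no shortfall either. ∎

### A.2 Proof of Lemma 2

We first choose $\bar\theta$. For any $u$, $x$, and $y$, we have $m=au+\lambda(\xi+y-x)$ and $r=su-\lambda(\xi+y-x)$. So there is a constant $C_\rho$, independent of $\theta$, such that
$$\frac{m^2}a+\frac{c'r^2}s\le\rho(a+c's)u^2+C_\rho\big(\xi^2+(y-x)^2\big).\tag{15}$$
Choose $\bar\theta$ so that $\rho\bar\theta C_\rho\le1/4$ and $\rho\bar\theta/s\le\min\{\bar\theta',1/(4\Sigma_n)\}$. Fix $\theta<\bar\theta$.

*Proof of (6).* Let $J=\xi(y-\beta u)-\xi^2/2$ be the exponent in (4). By Lemma 1 and the definition of $t$,
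$$|J|\le C\sqrt\varepsilon\,(1+u^2+y^2)\qquad\text{and}\qquad|J|\le Ct\,e^{\theta u^2}(1+|u|+|y|).$$
Since $|e^J-1|\le|J|e^{|J|}$,
$$|G_y(r)|\le Ct\,(1+|u|+|y|)\exp\big(\theta u^2+C\sqrt\varepsilon\,(u^2+y^2)\big).$$
Because $a+s=1$, we have $u^2=(m+r)^2\le m^2/a+r^2/s$. The right side is a positive definite quadratic form in $(u,y)$. For small $\varepsilon$, replacing $\theta$ by $\rho\theta$ thus absorbs both the linear factor and the $\sqrt\varepsilon$ term:
$$|G_y(r)|\le Ct\exp\big(\rho\theta[m^2/a+r^2/s]\big).$$
This is (6).

*Proof of (7).* Put $t_y=te^{\rho\theta m^2/a}$, and require $\varepsilon_1\le\bar\varepsilon'/2$. By (5), (6), and $\theta'<1/(4\Sigma_n)$, there is $\eta>0$ such that, for almost every $y$ with $t_y\le\eta$,
$$\Big|\int G_y\gamma_{n+1}\Big|\le\tfrac12,\qquad\|F_y\|_{\theta'}+|p(y)|\le Ct_y,\qquad\varepsilon+|p(y)|\le\bar\varepsilon' .$$
For these $y$, part (1) of the induction hypothesis gives $\|w_y\|_{c'\theta'}\le Ct_y$, so (7) holds.

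If instead $t_y>\eta$, then Lemma 1 and Definition 2 give
$$|p(y)|+|w_y(r)|\le C(1+y^2+r^2)\le C\eta^{-1}t_y\,(1+y^2)\,e^{c'\theta'r^2},$$
so (7) holds again.

*Proof of (8).* We have
$$\partial_xH(u,x)=\int\Big\{-\kappa p(y)+(y-x)\big[-\kappa xp(y)+w_y(u-\lambda y)\big]\Big\}\varphi(y-x)\,dy .$$
Insert (7) and (15) into this formula and into the formula for $H$. The factor $e^{(y-x)^2/4}$, multiplied by any polynomial, is integrable against $\varphi(y-x)$. Hence
$$|H(u,x)|+|\partial_xH(u,x)|\le Ct\,(1+|x|)^3\exp\big(\rho^2\theta(a+c's)u^2+\xi^2/4\big).\tag{16}$$
Recall that $c=\rho^3(a+c's)$. If $|\xi|\le C\sqrt\varepsilon(1+|u|)$ and $\varepsilon$ is small, the right side of (16) is at most $Cte^{c\theta u^2}$. By Lemma 1, this covers $\xi=0$ and every maximizer. Now (8) follows from (14). ∎

### A.3 Proof of Lemma 3

Put $t=\|f\|_\theta+\|\zeta\|_\theta$. As in the proof of (6), $\|g_y\|_{\theta'}\le Cte^{\rho\theta m^2/a}$. Since $D'$ is bounded, $(\hat p,\hat w_y)$ satisfies (7).

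If $y_i\to y$, then $g_{y_i}\rightharpoonup g_y$ in $\mathcal B_{\theta'}$, as one sees by translating a continuous test function with compact support. By part (3) of the induction hypothesis, $\hat w_y(r)$ is jointly continuous in $(y,r)$. So $h$ is well defined and satisfies (16). Taking $\xi=0$ there shows that $A$ and $B$ are bounded maps into $\mathcal B_{c\theta}$.

For $(u,x)$ in a bounded set, (7) and (15) show that the integrands defining $h$ and $\partial_xh$ are bounded by a constant multiple of
$$t\,e^{-y^2/8}.\tag{17}$$
By dominated convergence, $h$ and $\partial_xh$ are continuous.

Now let $f_i\rightharpoonup f$ and $\zeta_i\rightharpoonup\zeta$. For each $y$, we have $g_{i,y}\rightharpoonup g_y$ in $\mathcal B_{\theta'}$. Hence $\hat p_i(y)\to\hat p(y)$, and $\hat w_{i,y}\to\hat w_y$ locally uniformly. By (17) and dominated convergence,
$$h_i(u_i,x_i)\to h(u,x)\qquad\text{and}\qquad\partial_xh_i(u_i,x_i)\to\partial_xh(u,x)$$
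whenever $(u_i,x_i)\to(u,x)$. Thus $A(f_i,\zeta_i)$ and $B(f_i,\zeta_i)$ converge locally uniformly to $A(f,\zeta)$ and $B(f,\zeta)$. By (F), they converge in $\|\cdot\|_\theta$. ∎

### A.4 Proof of Lemma 5

For large $i$, Lemma 2 applies with $t$ equal to a fixed multiple of $t_i$. Let $\zeta_i(u)=\mathbb E[\xi\mid u]/t_i$ in the $i$th market. This sequence is bounded in $\mathcal B_\theta$. It suffices to prove the conclusion along any subsequence on which $\zeta_i\rightharpoonup\zeta$ for some $\zeta$, because the asserted limits do not depend on the subsequence. Define $g_y$, $\hat p$, $\hat w_y$, and $h$ from $(f,\zeta)$.

Fix $y$ outside the countably many null sets excluded in Step 1. Expanding (4) gives, uniformly for $r$ in bounded sets,
$$G_{i,y}(r)/t_i=F_i(u)/t_i+\zeta_i(u)(y-\beta u)+O(t_i).$$
Together with (6), this shows that $G_{i,y}/t_i\rightharpoonup g_y$ in $\mathcal B_{\theta'}$. By (5),
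$$F_{i,y}/t_i\rightharpoonup g_y-\int g_y\gamma_{n+1},\qquad p_i(y)/t_i\to\hat p(y).$$
In particular, $\varepsilon_i+|p_i(y)|\to0$. So part (2) of the induction hypothesis applies to the continuation markets after $y$. Since $D'1=0$, it gives $w_{i,y}/t_i\to\hat w_y$ locally uniformly.

By (7), the bound (17) also applies to the integrands defining $H_i$ and $\partial_xH_i$. As in the proof of Lemma 3, dominated convergence gives $H_i/t_i\to h$ and $\partial_xH_i/t_i\to\partial_xh$ locally uniformly in $(u,x)$.

By Lemma 1, all maximizers converge to $\beta u$, locally uniformly in $u$. So (14) gives
$$\xi/t_i\to B(f,\zeta)(u)\qquad\text{and}\qquad w_i(u)/t_i\to A(f,\zeta)(u),$$
locally uniformly in $u$ and uniformly over maximizers. Averaging the first limit over the insider's randomization shows that $\zeta=B(f,\zeta)$ almost everywhere.

By Lemma 3, $A$ and $B$ are unaffected by changing $\zeta$ on a null set. We may thus take $\zeta=B(f,\zeta)\in\mathcal C_\theta$. Then $(I-K)\zeta=B(f,0)$, so $\zeta=\zeta_f$ by Lemma 4. Both conclusions follow. ∎

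### A.5 Proof of Lemma 6

We use backward induction. Suppose that $\mu_j=0$ for $j>n$, that the equilibrium orders after auction $n$ are $x_j=\tilde\beta_j(v-P_{j-1})$, and that these orders yield a continuation profit of $\tilde\alpha_n(v-P_n)^2$ plus a constant. This holds for $n=N$, with $\tilde\alpha_N=0$.

Put $u=v-P_{n-1}$, $x'=x_n-\mu_n$, and $\tilde S_n=2\tilde\lambda_n(\kappa_n-\tilde\alpha_n\tilde\lambda_n)$. Up to terms that do not involve $x'$, the insider's expected profit from auction $n$ onward is
$$-\tfrac12\tilde S_nx'^2+\big[(\kappa_n-2\tilde\alpha_n\tilde\lambda_n)u-\kappa_n\tilde\lambda_n\mu_n\big]x' .$$
Both $u$ and $\mu_n$ are square-integrable. So any square-integrable change in $x'$, followed by the linear orders above, is a deviation allowed by Definition 1.

If $\tilde S_n<0$, then one of $x'+1$ and $x'-1$ is strictly better than $x'$. The same is true almost surely if $\tilde S_n=0$. In that case $|\kappa_n-2\tilde\alpha_n\tilde\lambda_n|=\kappa_n$, and $u$ has a density conditional on $y^{n-1}$, so the bracket is almost surely nonzero. Hence $\tilde S_n>0$, and the equilibrium order is the unique maximizer:
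$$x'=\tilde\beta_nu-\frac{\kappa_n\tilde\lambda_n}{\tilde S_n}\mu_n,\qquad\tilde\beta_n=\frac{\kappa_n-2\tilde\alpha_n\tilde\lambda_n}{\tilde S_n}.$$

Both $x'$ and $u$ have mean zero conditional on $y^{n-1}$, and $\tilde\lambda_n\ne0$. So $\mu_n=0$. The profit from auction $n$ onward is then $\tilde\alpha_{n-1}u^2$ plus a constant, with $\tilde\alpha_{n-1}=\kappa_n^2/(2\tilde S_n)$. This completes the induction.

All orders and prices are therefore linear, and $(v,y^N)$ is Gaussian. We have shown that the coefficients satisfy the last two equations in (1). Gaussian regression gives the first two. By Theorem 0, the coefficients are those of the linear equilibrium. ∎
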